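\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ku}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\hC}{\widehat{\mathcal C}}
\newcommand{\Vc}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\coh}{\operatorname{H}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Cohomology of pointed Hopf algebras over abelian groups]
{Cohomology of pointed Hopf algebras over abelian groups:\\ optimal degrees and positive characteristic}
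\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V$ be a Yetter--Drinfeld module of diagonal type over a finite abelian group $\Gamma$, whose Nichols algebra is finite-dimensional and has $r$ positive roots. We prove that every cocycle deformation $H$ of $\B(V)\#\ku\Gamma$ has finitely generated cohomology in every characteristic $p>2r+2$ not dividing $\dim H$. We also show that the cohomology is finite over $2r$ classes of explicit degrees. These degrees are at most the exponent of $\Gamma$, and they are optimal for the Drinfeld double. In characteristic zero the same bound holds for all finite-dimensional pointed Hopf algebras with abelian group of group-like elements. The classes are obtained without case-by-case analysis: a Galois symmetry of the braided category of modules over the double forces the obstructions to vanish.
\end{abstract}

\maketitle

\section{Introduction}

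\subsection{Antecedents}
A finite-dimensional augmented algebra $H$ over a field $\ku$ has \emph{finitely generated cohomology} (fgc) if $\coh(H,\ku)=\Ext_H^*(\ku,\ku)$ is a finitely generated algebra and $\coh(H,X)$ is a finite module over it for each finite-dimensional module $X$. Friedlander and Suslin \cite{FS} proved this for cocommutative Hopf algebras. For infinitesimal group schemes they did so by exhibiting classes, in explicit degrees, over which the cohomology is finite.

In characteristic zero, fgc for pointed Hopf algebras with abelian group of group-like elements was obtained in \cite{MPSW} under a restriction on the order of the group. Without that restriction it is the main theorem of Andruskiewitsch, Angiono, Pevtsova and Witherspoon \cite{AAPW}. Their proof requires one cocycle for each root of a Nichols algebra of diagonal type. The cocycles and their degrees are found type by type from Heckenberger's list, the discrete families being deferred to a separate paper. In positive characteristic, the results known to us concern particular families, such as those in \cite{NWW,Ne,AN}, or assume a deformation sequence \cite{AJ}.

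\subsection{The main result and applications}
Let $\ku$ be algebraically closed of characteristic $p\ge0$ and let $\Gamma$ be a finite abelian group of exponent $e$. Let $V$ be a Yetter--Drinfeld module of diagonal type over $\Gamma$, given by pairs $(g_i,\chi_i)\in\Gamma\times\widehat\Gamma$, $1\le i\le\theta$, with $\dim\B(V)<\infty$. Let $\Delta_+$ be its set of positive roots, $\Delta=\Delta_+\cup-\Delta_+$ and $r=|\Delta_+|$. For $\beta=\sum b_i\alpha_i\in\Delta$ put $g_\beta=\prod g_i^{b_i}$, $\chi_\beta=\prod\chi_i^{b_i}$ and
\[
N_\beta=\ord\chi_\beta(g_\beta),\qquad m_\beta=\ord(g_\beta,\chi_\beta)/N_\beta .
\]
Let $D$ be the Drinfeld double of $\B(V)\#\ku\Gamma$.

\begin{theorem}\label{th:main}
Assume that $p=0$, or that $p>2r+2$ and $p\nmid|\Gamma|\dim\B(V)$. Let $H$ be a finite-dimensional Hopf algebra whose Drinfeld double is isomorphic to $D$ as an augmented algebra. Then there are classes
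\[
z_\beta\in\coh^{2m_\beta}(H,\ku),\qquad\beta\in\Delta,
\]
such that $\coh(H,X)$ is a finite module over the subalgebra they generate, for every finite-dimensional $H$-module $X$. In particular $H$ has fgc. The same holds with $H$ replaced by $D$ or by $\B(V)$.
\end{theorem}

The hypothesis on $H$ holds for the cocycle deformations of $\B(V)\#\ku\Gamma$, and it is stable under duals and twists \cite[\S2.1]{AAPW}. The lower bound on $p$ depends only on the number of roots, and not on the orders of the roots of unity in the braiding. The degrees cannot be lowered for $D$, by Proposition \ref{prop:sharp}.

\begin{theorem}\label{th:pointed}
Let $H$ be a finite-dimensional pointed Hopf algebra whose group $\Gamma$ of group-like elements is abelian of exponent $e$. Assume one of the following.
\begin{enumerate}
\item[(a)] $p=0$.
\item[(b)] $p\nmid\dim H$, $p>2\log_2\dim H+2$, and $H$ is a cocycle deformation of the bosonization of a Nichols algebra over $\Gamma$.
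\item[(c)] $p$ exceeds a certain constant that depends only on $\dim H$.
\end{enumerate}
Then $H$ has fgc, and every $\coh(H,X)$ is finite over a subalgebra generated by at most $2\log_2\dim H$ homogeneous classes whose degrees are at most $e$ and divide $2e$. The bound $e$ is attained for every even $e$.
\end{theorem}

\begin{cor}\label{cor:period}
Let $H$ be as in either theorem. If a finite-dimensional $H$-module $X$ without projective summands has a minimal projective resolution with terms of bounded dimension, then $\Omega^{2e}X\simeq X$.
\end{cor}

\subsection{Scheme of the proof}
Every root becomes simple after a suitable sequence of reflections. A simple root gives an evident class on the corresponding Borel subalgebra of $D$, and the problem is to extend this class to $D$.

Over a finite field, we twist the braided category of graded $D$-modules by an element of $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$. This leads to an autoequivalence that multiplies all the basic extensions between parabolic Verma modules by a primitive root $c$ modulo $p$ (Section \ref{sec:galois}). The class to be extended, of degree $n$, then has eigenvalue $c^n$. The group containing the obstruction has eigenvalues only among $c^{n+1},\dots,c^{n+2r+1}$, so the obstruction vanishes (Section \ref{sec:cocycles}). Characteristic zero follows by reduction modulo large primes.

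Several ideas are borrowed. The twisting is Drinfeld's \cite{Dr}, and we recover a Hopf algebra from the twisted category by \v Severa's construction \cite{Se}. Twisted and deformed Verma modules come from Andersen, Jantzen and Soergel \cite{AJS}; for doubles of Nichols algebras see \cite{HY,Va}. Killing obstructions by Galois eigenvalues modulo $p$ is a familiar device in formality questions; see \cite{EH}. Frobenius weights were applied to the cohomology of Nichols algebras in characteristic zero by Sawin and Whitehead \cite{SW}, through the perverse sheaves of \cite{KS}. The final spectral sequence argument follows \cite{MPSW,AAPW}.

\subsection{What remains open}
One would like fgc for all pointed Hopf algebras over abelian groups in every characteristic. We do not prove this. The method sees weights only modulo $p-1$, so it does not reach $p\le2r+2$, and we do not treat $p\mid\dim H$. We also do not make the constant in (c) explicit. That is a question about the structure of liftings, studied recently by Xiong \cite{Xi}.

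\section{Modules over the double}\label{sec:modules}

In Sections \ref{sec:modules}--\ref{sec:cocycles} the field $\ku$ need not be algebraically closed. We fix a bicharacter $q$ on $\Lambda=\Z^\theta$ whose values are roots of unity in $\ku$. We assume that its Nichols algebra $\B$ is finite-dimensional and that $q(\beta,\beta)\ne1$ for all roots $\beta$. Thus $N_\beta=\ord q(\beta,\beta)\geq2$ and $\dim\B=\prod_{\beta\in\Delta_+}N_\beta$. We write $\widetilde q(\mu,\nu)=q(\mu,\nu)q(\nu,\mu)$.

\subsection{Chambers}\label{ss:chambers}
Let $U=U^-\ot U^0\ot U^+$ be the $\Lambda$-graded algebra $U(q)$ of \cite{He,HY}. Here $U^+=\B$ has generators $E_i$ of degree $\alpha_i$, the algebra $U^-$ has generators $F_i$ of degree $-\alpha_i$, and $U^0$ is the group algebra with generators $K_\lambda,L_\lambda$, $\lambda\in\Lambda$. For $x$ of degree $\mu$,
\[
K_\lambda xK_\lambda^{-1}=q(\lambda,\mu)x,\qquad L_\lambda xL_\lambda^{-1}=q(\mu,\lambda)^{-1}x,\qquad [E_i,F_j]=\delta_{ij}(K_{\alpha_i}-L_{\alpha_i}).
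\]
A \emph{chamber} $w$ is a composite $U(q')\to U$ of Lusztig isomorphisms. We use the following facts from \cite{He} and \cite[\S4]{HY}, which are valid over any field.

\begin{enumerate}
\item[(U1)] A chamber gives a decomposition $U=U_w^-\ot U^0\ot U_w^+$ with $\dim U_w^\pm=\dim\B$. It also gives a positive system $\Delta_+^w\subset\Delta$, whose simple roots are a basis of $\Lambda$. Let $\Lambda_+^w$ be the monoid they generate. To a simple root $\alpha$ of $w$ correspond generators $E_\alpha\in U_w^+$ and $F_\alpha\in U_w^-$, nilpotent of order $N_\alpha$, with $[E_\alpha,F_\alpha]=K_\alpha-L_\alpha$.
\item[(U2)] Reflection in $\alpha$ gives an adjacent chamber $w'$, whose positive system is obtained by replacing $\alpha$ with $-\alpha$. The generator of $U^+_{w'}$ of degree $-\alpha$ is $F_\alpha$ times a unit of $U^0$.
\item[(U3)] Each $w$ starts a gallery $w=w_0,w_1,\dots,w_r$ of adjacent chambers with $\Delta_+^{w_r}=-\Delta_+^w$. The successive reflecting roots $\beta_1,\dots,\beta_r$ exhaust $\Delta_+^w$. The ordered monomials in the $E_{\beta_i}$, with exponents less than $N_{\beta_i}$, form a basis of $U_w^+$. For $i<j$, the element $E_{\beta_i}E_{\beta_j}-q(\beta_i,\beta_j)E_{\beta_j}E_{\beta_i}$ is a combination of ordered monomials in $E_{\beta_{i+1}},\dots,E_{\beta_{j-1}}$. The analogous statements hold for the $F_{\beta_i}$.
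\end{enumerate}

\subsection{Verma modules}
Let $\Cc$ be the category of finite-dimensional $\Lambda$-graded $U$-modules in which $K_\lambda$ and $L_\lambda$ act in degree $\mu$ by $q(\lambda,\mu)$ and $q(\mu,\lambda)^{-1}$. The \emph{character} of a module is its graded dimension. If $\widetilde q(\mu,-)=1$, there is a one-dimensional module $\ku_\mu$ of degree $\mu$, and we put $\one=\ku_0$. The anti-automorphism of $U$ that fixes $U^0$ and exchanges $E_i$ and $F_i$ gives an exact duality $\tau$ of $\Cc$ preserving characters.

The Verma module $Z^w(\nu)$ is induced from the one-dimensional $U^0U_w^+$-module of degree $\nu$. It has a simple head $L$, and each simple module arises for exactly one $\nu$. We also write $Z^w(L)$ for it. Its dual $\nabla^w(\nu)=\nabla^w(L)=\tau Z^w(L)$ has socle $L$ and is coinduced from $U^0U_w^-$. Hence
\begin{equation}\label{eq:orth}
\Ext^n(Z^w(L),\nabla^w(L'))=0\quad\text{unless $n=0$ and $L\simeq L'$}.
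\end{equation}
In the remaining case the space is spanned by the map through $L$.

Order $\Lambda$ totally, refining the order defined by $\Lambda_+^w$. For a module $P$, let $P^{\ge\nu}$ be the submodule generated by the components of degree $\ge\nu$, and define $P^{>\nu}$ likewise. Projective modules have Verma filtrations, so for projective $P$ we have, naturally in $P$,
\begin{equation}\label{eq:flag}
P^{\ge\nu}/P^{>\nu}\simeq Z^w(\nu)\ot\Hom(P,\nabla^w(\nu))^*.
\end{equation}

\subsection{Walls}\label{ss:walls}
Fix adjacent chambers $w,w'$ as in (U2), and put $N=N_\alpha$, $t=q(\alpha,\alpha)$ and $U_\alpha=\langle U^0,E_\alpha,F_\alpha\rangle$. If $E_\alpha v=0$, then
\begin{equation}\label{eq:rankone}
E_\alpha F_\alpha^jv=(1+t+\dots+t^{j-1})\,F_\alpha^{j-1}(t^{1-j}K_\alpha-L_\alpha)v .
\end{equation}
For $v$ of degree $\nu$, the coefficient vanishes for at most one $j\in\{1,\dots,N-1\}$, determined by $\widetilde q(\alpha,\nu)=t^{j-1}$. So the $N$-dimensional highest weight modules of $U_\alpha$ are simple or uniserial of length two, and the same holds for lowest weight modules. A simple module $\ell$ of dimension less than $N$ is the head of one such module of each kind. Call their socles $\ell^-$ and $\ell^+$, respectively. These have dimension $N-\dim\ell$, their degrees continue the $\alpha$-string of $\ell$ downwards and upwards, and $(\ell^-)^+=\ell$. The space $\Ext^1_{U_\alpha}(\ell,\ell^\pm)$, taken in graded modules as above, is spanned by the class of the corresponding uniserial module.

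The subalgebra $\mathcal P=\langle U^0U_w^+,F_\alpha\rangle$ projects onto $U_\alpha$, and $U$ is free over $\mathcal P$. Let $P(-)$ be the exact functor of inflation to $\mathcal P$ followed by induction to $U$. It takes the $N$-dimensional highest and lowest weight modules to Verma modules for $w$ and $w'$, respectively. For simple $\ell$, the module $P(\ell)$ has a simple head $L$, and every simple $L$ arises in this way. If $\dim\ell=N$, then $Z^w(L)\simeq P(\ell)\simeq Z^{w'}(L)$. Otherwise there are exact sequences
\begin{equation}\label{eq:wall}
0\to P(\ell^-)\to Z^w(L)\to P(\ell)\to0,\qquad
0\to P(\ell^+)\to Z^{w'}(L)\to P(\ell)\to0 .
\end{equation}
We denote their classes by $\eta_\ell^\pm\in\Ext^1(P(\ell),P(\ell^\pm))$ and call them the \emph{wall classes}.

\subsection{Marked equivalences}
A \emph{marked equivalence} is a $\ku$-linear autoequivalence $\Psi$ of $\Cc$ that preserves characters, together with isomorphisms $\iota_L:\Psi L\to L$ for the simple modules $L$.

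A module with the same character and the same simple head as $Z^w(L)$ or $P(\ell)$ is isomorphic to it, by the universal property of induction. So $\iota_L$ lifts uniquely to isomorphisms $\iota_X:\Psi X\to X$ for these modules $X$. Dually it extends uniquely to $\nabla^w(L)$ and $\tau P(\ell)$. For any such $X$ and $Y$, the equivalence acts on $\Ext^n(X,Y)$ by
\[
\Psi\cdot x=\iota_Y\,\Psi(x)\,\iota_X^{-1},
\]
and the action respects Yoneda products. The composite of two marked equivalences is marked and acts by the composite of the actions. Also, $\Psi^\tau=\tau\Psi\tau$ is marked by $\tau(\iota_{\tau L})^{-1}$, and $\tau(\Psi^\tau\cdot x)=\Psi\cdot\tau x$.

The projections in \eqref{eq:wall} are fixed by $\Psi$. Each inclusion spans a one-dimensional Hom space, so $\Psi$ multiplies it by a scalar, which we write as $s_\Psi(\ell,\ell^\pm)^{-1}$. Then
\[
\Psi\cdot\eta_\ell^\pm=s_\Psi(\ell,\ell^\pm)\,\eta_\ell^\pm .
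\]

\begin{lemma}\label{lem:sym}
If $\ell'=\ell^\pm$, then $s_{\Psi^\tau}(\ell,\ell')=s_\Psi(\ell',\ell)$.
\end{lemma}

\begin{proof}
Let $\nu$ be a degree of $\ell$. Taking the components with degree in $\nu+\Z\alpha$ gives a map
\[
\Ext^1(P(\ell),\tau P(\ell'))\to\Ext^1_{U_\alpha}(\ell,\ell').
\]
It is injective by Frobenius reciprocity. Push $\eta_\ell^\pm$ out along the map $P(\ell')\to\tau P(\ell')$ through the simple head. The resulting class has nonzero image. So the source is a line, and any marked equivalence $\Psi$ acts on it by $s_\Psi(\ell,\ell')$. The duality $\tau$ exchanges this line with $\Ext^1(P(\ell'),\tau P(\ell))$ and intertwines $\Psi^\tau$ with $\Psi$.
\end{proof}

\section{A Galois symmetry}\label{sec:galois}

In this section $\ku$ is a finite field of odd characteristic $p$, and $c\in\mathbb F_p^\times$ is a generator.

\begin{prop}\label{prop:Phi}
There is a marked equivalence $\Phi$ such that both $\Phi$ and $\Phi^\tau$ multiply every wall class, at every wall, by $c$.
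\end{prop}

\subsection{The deformed category and its twist}
Let $\Vc$ be the category of finite-dimensional $\Lambda$-graded vector spaces with a degree-preserving unipotent action $\rho$ of $\Lambda$. Its braiding is
\[
\sigma(x\ot y)=q(\mu,\nu)\,\rho(\mu)y\ot x,\qquad \deg x=\mu,\ \deg y=\nu .
\]
Then $\B$, with trivial $\rho$, is a Hopf algebra in $\Vc$. Let $\hC$ be the braided category of Yetter--Drinfeld modules over $\B$ in $\Vc$. As usual for a Drinfeld double, its objects are the graded $U$-modules in which $K_\lambda$ acts in degree $\mu$ by $q(\lambda,\mu)\rho(\lambda)$ and $L_\lambda$ acts by $q(\mu,\lambda)^{-1}$. The action of $\B$ gives the $E_i$ and the coaction gives the $F_i$. Each $\rho(\lambda)$ is an automorphism in $\hC$. The category $\Cc$ is the rigid braided subcategory on which $\rho$ is trivial.

We recall the following from \cite[\S4]{Dr} and \cite{Ih}. An element $g\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ determines an element $(a,f)$ of the profinite Grothendieck--Teichm\"uller group. Here $a=2b+1\in\widehat\Z^\times$ is the cyclotomic character of $g$, and $f$ lies in the commutator subgroup of the free profinite group on two generators. Let $\mathcal D$ be a braided category with finite Hom sets. Replace its braiding $\sigma$ by $\sigma(\sigma^2)^b$, and compose its associator with $f(\sigma_{12}^2,\sigma_{23}^2)$. The result is a braided category $\mathcal D^g$ with the same objects, morphisms and tensor product. Twisting by $g^{-1}$ undoes twisting by $g$. A braided comonoidal functor intertwines the monodromy operators $\sigma^2$, so it remains braided comonoidal when its source and target are both twisted.

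Let $n_0$ be the order of the group of values of $q$. It is prime to $p$.

\begin{lemma}\label{lem:twist}
If $a\equiv1\pmod{2n_0}$, there is a linear braided monoidal functor $G:\hC^g\to\hC$ with a natural isomorphism $GX\simeq X$ of graded vector spaces, under which $\rho_{GX}(\lambda)=\rho_X(\lambda)^a$.
\end{lemma}

We use \v Severa's theorem \cite[Theorem 1 and the last remark of \S3]{Se}. Let $Q:\mathcal D\to\mathcal E$ be a braided comonoidal functor and let $M$ be a cocommutative coalgebra in $\mathcal D$. Suppose that the counit $Q(M)\to\one$ and the maps
\begin{equation}\label{eq:adapted}
Q(X\ot M\ot Y)\to Q(X\ot M)\ot Q(M\ot Y)
\end{equation}
induced by the coproduct are all invertible. Then $\B'=Q(M\ot M)$ is a Hopf algebra in $\mathcal E$, and $X\mapsto Q(M\ot X)$ is a braided monoidal functor to the center of the category of $\B'$-modules in $\mathcal E$. By the formula given there, the half-braiding with a trivial module is the braiding of $\mathcal E$. In other words, the values of this functor are Yetter--Drinfeld modules over $\B'$.

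\begin{proof}[Proof of Lemma \ref{lem:twist}]
\emph{Step 1: the category $\Vc^g$.} The monodromy operators in $\Vc$ commute, so the associator does not change. Since $n_0$ divides $b$, the new braiding is
\[
x\ot y\mapsto q(\mu,\nu)\,\rho(\mu)^{b+1}y\ot\rho(\nu)^bx .
\]
Hence $(X,\rho)\mapsto(X,\rho^a)$, with tensor structure $x\ot y\mapsto\rho(\nu)^{-b}x\ot y$, is a braided equivalence $\Vc^g\to\Vc$.

\emph{Step 2: the data $Q$ and $M$.} The functor $Q(X)=X/\sum_iE_iX$ from $\hC$ to $\Vc$ is braided comonoidal for the obvious projections. It therefore remains so as a functor $\hC^g\to\Vc^g$.

Let $M_\mu\in\Cc$ be the Verma module generated by a vector $v_\mu$ of degree $\mu$ killed by all $F_i$. It is free of rank one over $\B$. There are morphisms
\[
\delta_{\mu,\nu}:M_{\mu+\nu}\to M_\mu\ot M_\nu,\qquad v_{\mu+\nu}\mapsto v_\mu\ot v_\nu .
\]
Monodromies act on $v_\lambda\ot v_\mu\ot v_\nu$ by scalars, so $f$ fixes this vector. Thus the maps $\delta$ are coassociative in $\hC^g$. In particular $M=M_0$, with counit $v_0\mapsto1$, is a cocommutative coalgebra in $\hC^g$. Clearly $Q(M)\simeq\one$.

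\emph{Step 3: the maps \eqref{eq:adapted} are invertible.} All associators in this step are the twisted ones. The morphism $\delta_{\mu,\nu}$ induces
\[
t_{\mu,\nu}:Q(X\ot M_{\mu+\nu})\to Q(X\ot M_\mu)\ot Q(M_\nu).
\]
Both sides have dimension $\dim X$, and $Q(M_\nu)$ is a line. Coassociativity and the counit axiom give
\[
(t_{\mu+\nu,-\nu}\ot\id)\,t_{\mu,\nu}=t_{\mu+\nu,0}=\id .
\]
So $t_{\mu,\nu}$ is invertible.

More generally, a left $M$-comodule $(W,\delta)$ gives a map $t_W:Q(X\ot W)\to Q(X\ot M)\ot Q(W)$. The map \eqref{eq:adapted} is $t_W$ for $W=M\ot Y$. Filter this $W$ by the submodules $W_h$ generated by the components of height $\le h$. Since $M$ lives in heights $\ge0$, the $W_h$ are subcomodules.

The quotient $W_h/W_{h-1}$ is free over $\B$ on its part of height $h$, and the $F_i$ kill that part. By degree and the counit axiom, $\delta(x)=v_0\ot x$ on that part. So we can refine the filtration to one by subcomodules with quotients $(M_\nu,\delta_{0,\nu})$. The functors $Q$ and $Q(X\ot-)$ are exact on sequences of $\B$-free modules. By the five lemma $t_W$ is invertible.

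\emph{Step 4: conclusion.} The map $x\mapsto[v_0\ot x]$ is a natural isomorphism $X\simeq Q(M\ot X)$ in $\Vc$. By \v Severa's theorem and Step 1, we obtain a braided monoidal functor from $\hC^g$ to Yetter--Drinfeld modules over a Hopf algebra $\B'$ in $\Vc$. This $\B'$ has trivial $\rho$ and the same character as $\B$. Its components of degrees $\alpha_i$ are primitive, so they generate a Hopf subalgebra that surjects onto the Nichols algebra $\B$. Comparing dimensions gives $\B'\simeq\B$.
\end{proof}

\begin{lemma}\label{lem:equiv}
The restriction $\Psi$ of $G$ to $\Cc$ is an autoequivalence.
\end{lemma}

\begin{proof}
The functor $\Psi$ is exact and faithful, and it preserves characters. Let $\Psi'$ be the corresponding functor for $g^{-1}$. The composite
\[
\Theta:\ \Cc=(\Cc^g)^{g^{-1}}\xrightarrow{\ \Psi\ }\Cc^{g^{-1}}\xrightarrow{\ \Psi'\ }\Cc
\]
is a braided monoidal endofunctor of the rigid category $\Cc$. We show that $\Theta$ is full. By rigidity it is enough to consider $\Hom(\one,X)$.

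Let $T$ be the direct sum of the highest and lowest weight Verma modules generated in degree $0$. Let $X_0$ be the kernel of the map $X\to X\ot T\ot T^*$ adjoint to $\sigma^2_{X,T}-\id$. Then $X_0$ has trivial monodromy with $T$. Evaluating this condition on the two generators of $T$ shows that all $F_i$ and all $E_i$ vanish on $X_0$. So $X_0$ is a direct sum of one-dimensional modules.

The functor $\Theta$ preserves kernels, duals and the braiding. Hence $\Theta X_0$ is the analogous kernel for $\Theta X$ and $\Theta T$, and it contains the image of every map $\one\to\Theta X$. Therefore
\[
\dim\Hom(\one,\Theta X)=\dim\Hom(\one,\Theta X_0)=\dim\Hom(\one,X_0)\le\dim\Hom(\one,X).
\]
Since $\Theta$ is faithful, it is full. Since $\Psi'$ is faithful, $\Psi$ is full as well.

Characters show that $\Psi L\simeq L$ for simple $L$. If $P$ is the projective cover of $L$, then $\Psi P$ has head $L$ and the same dimension as $P$, so $\Psi P\simeq P$. Every module is a cokernel of a map between projectives. Thus $\Psi$ is essentially surjective.
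\end{proof}

\subsection{Proof of Proposition \ref{prop:Phi}}
The cyclotomic character is surjective and $p\nmid2n_0$. So we can choose $g$ with $a\equiv1\pmod{2n_0}$ and $a\equiv c\pmod p$. Mark $\Psi$ in any way. We claim that at every wall
\begin{equation}\label{eq:product}
s_\Psi(\ell,\ell^-)\,s_\Psi(\ell^-,\ell)=c .
\end{equation}
Given this, Lemma \ref{lem:sym} shows first that $\Phi=\Psi^\tau\Psi$ multiplies every wall class by $c$, and then that $\Phi^\tau$ does too.

To prove \eqref{eq:product}, use the notation of \S\ref{ss:walls}. Choose an additive map $\phi:\Lambda\to\ku$ with $\phi(\alpha)=1$, and put $S=\ku[\epsilon]/(\epsilon^2)$. Consider the objects $X\in\hC$ on which $\rho(\lambda)=1+\phi(\lambda)\epsilon$ for some endomorphism $\epsilon=\epsilon_X$ of square zero. By Lemma \ref{lem:twist}, $G$ preserves this class of objects and
\begin{equation}\label{eq:eps}
G(\epsilon_X)=c^{-1}\epsilon_{GX}.
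\end{equation}

Let $\nu$ be the highest degree of $\ell$ and let $\nu'=\nu-(N-1)\alpha$. Let $Z_S$ and $Z'_S$ be the deformations of $Z^w(\nu)$ and $Z^{w'}(\nu')$ in this class, induced from free $S$-modules of rank one with generators $v$ and $v'$. The module $GZ_S$ has the character of $Z_S$, and $GZ_S/\epsilon GZ_S\simeq Z^w(\nu)$. By Nakayama's lemma it is generated by a highest weight vector. So $GZ_S\simeq Z_S$, and likewise $GZ'_S\simeq Z'_S$. Choose these isomorphisms so that they lift the marking.

The $S$-modules $\Hom(Z'_S,Z_S)$ and $\Hom(Z_S,Z'_S)$ are free of rank one, generated by
\[
\varphi:v'\mapsto F_\alpha^{N-1}v,\qquad\varphi':v\mapsto E_\alpha^{N-1}v'.
\]
Under our identifications $G\varphi=u\varphi$ and $G\varphi'=u'\varphi'$ for some $u,u'\in S$. Modulo $\epsilon$, the map $\varphi$ is a projection in \eqref{eq:wall} followed by the inclusion $P(\ell^-)\to Z^w(\nu)$. Similarly $\varphi'$ is a projection followed by the inclusion $P(\ell)\to Z^{w'}(\nu')$. Thus, modulo $\epsilon$,
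\[
u\equiv s_\Psi(\ell,\ell^-)^{-1},\qquad u'\equiv s_\Psi(\ell^-,\ell)^{-1}.
\]

Now compute $\varphi\varphi'(v)=E_\alpha^{N-1}F_\alpha^{N-1}v$ by \eqref{eq:rankone}, where $K_\alpha v=q(\alpha,\nu)(1+\epsilon)v$. Exactly one of the $N-1$ factors is not a unit, and that factor is a nonzero multiple of $\epsilon$. So $\varphi\varphi'$ is a nonzero multiple of $\epsilon$. Applying $G$ and \eqref{eq:eps} gives $uu'\epsilon=c^{-1}\epsilon$, which is \eqref{eq:product}. \qed

\section{Cocycles attached to the roots}\label{sec:cocycles}

\subsection{Eigenvalues}
In this subsection we keep $\ku$, $c$ and $\Phi$ from Section \ref{sec:galois}.

\begin{lemma}\label{lem:weights}
Let $Y\in\Cc$ be one-dimensional, $L$ simple and $w$ a chamber. The eigenvalues of $\Phi$ on $\Ext^n(Z^w(L),Y)$ and on $\Ext^n(Y,\nabla^w(L))$ belong to $\{c^n,c^{n+1},\dots,c^{n+r}\}$.
\end{lemma}

\begin{proof}
The second assertion is the first one for $\Phi^\tau$, so we prove the first. Take a gallery $w=w_0,\dots,w_r$ as in (U3), and put $I=\nabla^{w_r}(Y)$. The degrees of $I$ lie in $\deg Y+\Lambda_+^w$, and its component of degree $\deg Y$ is the socle $Y$. Projection to this component is $U^0U_w^+$-linear. Hence $Y$ is a direct summand of $I$ over $U^0U_w^+$. By Frobenius reciprocity, the $\Phi$-equivariant map
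\[
\Ext^n(Z^w(L),Y)\to\Ext^n(Z^w(L),I)
\]
is injective.

We prove the following by descending induction on $i$: for all $n$ and $L$, the eigenvalues on $\Ext^n(Z^{w_i}(L),I)$ have the form $c^{n+s}$ with $0\le s\le r-i$. For $i=r$ this is \eqref{eq:orth}.

Let $i<r$, and consider the wall between $w_i$ and $w_{i+1}$. If $\dim\ell=N$, the two Verma modules agree and there is nothing to prove. If $\dim\ell<N$, the second sequence in \eqref{eq:wall} gives an exact sequence
\[
\Ext^{n-1}(P(\ell^+),I)\xrightarrow{\ \eta_\ell^+\ }\Ext^n(P(\ell),I)\to\Ext^n(Z^{w_{i+1}}(L),I).
\]
The first map multiplies eigenvalues by $c$, and the second preserves them. By induction on $n$, for all $\ell$ at once, the eigenvalues on $\Ext^n(P(\ell),I)$ are $c^{n+s}$ with $0\le s\le r-i-1$. The first sequence in \eqref{eq:wall} gives
\[
\Ext^n(P(\ell),I)\to\Ext^n(Z^{w_i}(L),I)\to\Ext^n(P(\ell^-),I).
\]
Here the first map preserves eigenvalues, and the second multiplies them by $c^{-1}$. This proves the claim for $i$.
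\end{proof}

\begin{lemma}\label{lem:extend}
Assume $p>2r+2$, and let $Y\in\Cc$ be one-dimensional. If $y\in\Ext^n(Z^w(\one),Y)$ satisfies $\Phi\cdot y=c^ny$, then $y$ lies in the image of $\Ext^n(\one,Y)$.
\end{lemma}

\begin{proof}
Let $R$ be the kernel of $Z^w(\one)\to\one$. The marking restricts to an isomorphism $\iota_R:\Phi R\to R$. We must show that the image of $y$ in $\Ext^n(R,Y)$ vanishes. It is enough to show that $c^n$ is not an eigenvalue on this space.

Choose a projective resolution $P_\bullet\to R$ and an injective resolution $Y\to I^\bullet$, with terms in $\Cc$. Lift $\iota_R^{-1}$ and $\iota_Y$ to chain maps. They define an endomorphism of the total complex $\Hom(P_\bullet,I^\bullet)$ that induces the action of $\Phi$ on $\Ext(R,Y)$.

The submodule $P^{\ge\nu}$ is the smallest one whose quotient has no degrees $\ge\nu$. So it is respected by $\Phi$ and by all morphisms. These submodules define a filtration of the total complex, finite in each degree and stable under our endomorphism. By \eqref{eq:flag}, its graded pieces are
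\[
\Hom(P_\bullet,\nabla^w(\nu))\ot\Hom(Z^w(\nu),I^\bullet).
\]
The action on them is diagonal, since $\Phi$ fixes the canonical map $Z^w(\nu)\to\nabla^w(\nu)$. Therefore every eigenvalue on $\Ext^n(R,Y)$ occurs on one of the spaces
\[
\Ext^i(R,\nabla^w(\nu))\ot\Ext^{n-i}(Z^w(\nu),Y).
\]

By \eqref{eq:orth}, the connecting map is an equivariant isomorphism
\[
\Ext^i(R,\nabla^w(\nu))\simeq\Ext^{i+1}(\one,\nabla^w(\nu)),\qquad i\ge0 .
\]
Lemma \ref{lem:weights} now shows that the eigenvalues are $c^{n+j}$ with $1\le j\le2r+1$. None of these equals $c^n$, because $c$ has order $p-1>2r+1$.
\end{proof}

\subsection{Existence of the cocycles}

\begin{prop}\label{prop:class}
Let $\ku$ be any field of characteristic $0$ or $p>2r+2$. Let $\alpha$ be a simple root of a chamber $w$, and let $m\geq1$ be such that $\mu=mN_\alpha\alpha$ satisfies $\widetilde q(\mu,-)=1$. Then there is a class in $\Ext^{2m}(\one,\ku_\mu)$ whose restriction to the subalgebra $\ku\langle E_\alpha\rangle\simeq\ku[x]/(x^{N_\alpha})$ is nonzero.
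\end{prop}

\begin{proof}
Suppose first that $p>0$. Everything is defined over the finite field generated by the values of $q$, and the assertion is stable under extension of scalars. So we may assume that $\ku$ is finite.

Let $\ell_0$ be the trivial $U_\alpha$-module and put $\ell_{i+1}=\ell_i^+$. The dimensions alternate between $1$ and $N_\alpha-1$. The module $\ell_{2m}$ has degree $\mu$, so $P(\ell_{2m})$ has head $\ku_\mu$. Let $y\in\Ext^{2m}(Z^w(\one),\ku_\mu)$ be the Yoneda product
\[
\eta^+_{\ell_{2m-1}}\cdots\eta^+_{\ell_1}\eta^+_{\ell_0}
\]
composed with the projections $Z^w(\one)\to P(\ell_0)$ and $P(\ell_{2m})\to\ku_\mu$. Then $\Phi\cdot y=c^{2m}y$. By Lemma \ref{lem:extend}, $y$ comes from some $z\in\Ext^{2m}(\one,\ku_\mu)$.

By Frobenius reciprocity, the restriction of $z$ to $U^0U_w^+$ is represented by the splice of the $2m$ lowest weight $U_\alpha$-modules with heads $\ell_0,\dots,\ell_{2m-1}$. Each of these is free of rank one over $\ku\langle E_\alpha\rangle$. So over this subalgebra the splice is the beginning of the minimal resolution of $\ku$, and its class is nonzero.

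Now let $p=0$. Applying the isomorphism $w$, we may assume that $E_\alpha$ is one of the generators $E_i$. The values of $q$ lie in a ring of cyclotomic integers. After inverting a nonzero integer, we obtain a ring over which $\B$ has a free graded form whose reductions are again Nichols algebras. Indeed, only the ranks of the quantum symmetrizers up to one more than the top degree of $\B$ are involved. The reductions have the same roots and the same $N_\beta$, since reduction is injective on the values of $q$ for large primes.

The restriction map in question is induced by a map of bar complexes relative to $U^0$. In the relevant degrees these complexes consist of free modules of finite rank over our ring. So the rank of the map on cohomology in characteristic zero equals its rank at almost all primes. That rank is nonzero by the first part.
\end{proof}

\section{From the cocycles to finite generation}

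We return to the setting of Theorem \ref{th:main}, with $q(\alpha_i,\alpha_j)=\chi_j(g_i)$. A root with $q(\beta,\beta)=1$ would have infinite height if $p=0$, and height $p$ otherwise. Our hypotheses exclude both, so Sections \ref{sec:modules}--\ref{sec:cocycles} apply.

\subsection{The Drinfeld double}
Put $A=\Gamma\times\widehat\Gamma$. Then $\ku A$ is semisimple, and $D=U^-\ot\ku A\ot U^+$ receives an algebra map from $U$ with $K_{\alpha_i}\mapsto g_i$ and $L_{\alpha_i}\mapsto\chi_i$. The group $A$ acts on the component $D_\mu$ by conjugation through the character
\[
\xi_\mu(g,\chi)=\chi_\mu(g)\chi(g_\mu)^{-1}.
\]
The graded $D$-modules on which $A$ acts in degree $\mu$ by $\xi_\mu$ form a direct summand of the category of graded $D$-modules, and this summand is $\Cc$. Hence
\[
\coh^n(D,\ku)=\bigoplus_{\mu:\ \xi_\mu=1}\Ext^n_\Cc(\one,\ku_\mu).
\]
For $\beta\in\Delta$ the character $\xi_\beta$ has order $m_\beta N_\beta$. So $\mu=m_\beta N_\beta\beta$ satisfies $\xi_\mu=1$, and in particular $\widetilde q(\mu,-)=1$.

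Fix a gallery (U3) starting at the initial chamber. Put $x_{\beta_i}=E_{\beta_i}$ and $x_{-\beta_i}=F_{\beta_i}$, and let $D(\beta)=\ku\langle x_\beta\rangle\#\ku A\subset D$. The root $\beta_i$ is simple in $w_{i-1}$, and $-\beta_i$ is simple in $w_i$. By (U2) and Proposition \ref{prop:class}, for each $\beta\in\Delta$ there is a class
\[
z_\beta\in\coh^{2m_\beta}(D,\ku)\quad\text{of weight }m_\beta N_\beta\beta,\qquad z_\beta|_{D(\beta)}\ne0 .
\]

\begin{proof}[Proof of Theorem \ref{th:main}]
For a large integer $t$, filter $D$ by giving $A$ degree $0$ and $x_{\pm\beta_i}$ degree
\[
d(\pm\beta_i)=t^{r+1}\hgt(\beta_i)+t^i .
\]
This is an algebra filtration, by (U3) and because $[E_{\beta_i},F_{\beta_j}]$ involves only monomials of smaller total height. We have $\gr D=\Sigma\#\ku A$, where $\Sigma$ is generated by the $x_\beta$, which commute up to scalars and satisfy $x_\beta^{N_\beta}=0$.

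The algebra $\coh(\Sigma,\ku)$ has a monomial basis. It is finite over the subalgebra generated by the classes $y_\beta$ of degree $2$ dual to the relations $x_\beta^{N_\beta}$, and these classes commute up to scalars; see \cite[\S4]{MPSW} or \cite[\S4.3]{AAPW}. Filtering the bar complex gives a multiplicative spectral sequence, graded by $\Lambda$,
\[
E_1=\coh(\Sigma,\ku)^A\Rightarrow\coh(D,\ku).
\]
For each finite-dimensional module $X$ there is a module over it,
\[
(\coh(\Sigma,\ku)\ot X)^A\Rightarrow\coh(D,X).
\]
The filtrations are finite in each cohomological degree.

We claim that $z_\beta$ is represented by a nonzero multiple of $y_\beta^{m}$, where $m=m_\beta$. Let $\beta=\pm\beta_i$ and $d_0=mN_\beta\,d(\beta)$. A basis monomial of $\coh^{2m}(\Sigma,\ku)$ is dual to a word with exponents $(a_\gamma)_{\gamma\in\Delta}$, which are bounded independently of $t$. Suppose that $\sum a_\gamma\gamma=mN_\beta\beta$ and that the monomial is not $y_\beta^m$. There are two cases.
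\begin{itemize}
\item Roots of both signs occur. Then the total height exceeds $mN_\beta\hgt(\beta_i)$.
\item Only roots of one sign occur. The wall between $w_{i-1}$ and $w_i$ gives a linear form that vanishes on $\beta_i$, is negative on the earlier $\beta_j$, and is positive on the later ones. So some $\pm\beta_j$ with $j>i$ occurs.
\end{itemize}
In both cases $\sum a_\gamma d(\gamma)>d_0$ for $t$ large.

Thus, in this degree and weight, $E_1$ vanishes in filtration less than $d_0$ and is spanned by $y_\beta^m$ in filtration $d_0$. The class $z_\beta$ does not have filtration greater than $d_0$, because its restriction to the graded subalgebra $D(\beta)$ is nonzero and homogeneous of $d$-degree $d_0$. This proves the claim.

The permanent cycles $y_\beta^{m_\beta}$ generate a Noetherian algebra over which $(\coh(\Sigma,\ku)\ot X)^A$ is finite. Hence the $E_\infty$ page is finite over it. It follows that $\coh(D,X)$ is finite over the subalgebra generated by the $z_\beta$.

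Finally, the double of $H$ is free over $H$ by the Nichols--Zoeller theorem. So $\coh(H,X)$ is the cohomology of $D$ with coefficients in the module coinduced from $X$, compatibly with the action of $\coh(D,\ku)$. The restrictions of the $z_\beta$ to $H$ therefore have the required property. The same argument applies to $\B(V)\subset D$.
\end{proof}

\subsection{Optimality and applications}

\begin{prop}\label{prop:sharp}
Under the hypotheses of Theorem \ref{th:main}, suppose that $\coh(D,\ku)$ is finite over the subalgebra generated by homogeneous classes $\zeta_1,\dots,\zeta_s$ of positive degree. Then, for each $\beta\in\Delta$, the degree of some $\zeta_j$ is divisible by $2m_\beta$.
\end{prop}

\begin{proof}
We have $\coh(D(\beta),\ku)=\coh(\ku[x]/(x^{N_\beta}),\ku)^A$. Its homogeneous elements that are not nilpotent are the nonzero multiples of the powers of $y_\beta^{m_\beta}$. The restriction of $z_\beta$ is one of them, so the image of $\coh(D,\ku)$ in $\coh(D(\beta),\ku)$ is infinite-dimensional. Hence some $\zeta_j$ has a restriction that is not nilpotent.
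\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pointed}]
In case (a), $H$ is a cocycle deformation of some $\B(V)\#\ku\Gamma$ by \cite{An,AG}. This is the only place where the classification of Nichols algebras enters. For a fixed dimension, that statement is a first-order sentence about algebraically closed fields. By the Lefschetz principle it holds in all large characteristics, which reduces (c) to (b).

In cases (a) and (b), the module $V$ is of diagonal type and $2^r\le\dim\B(V)\le\dim H$. So Theorem \ref{th:main} applies. Since $m_\beta N_\beta$ divides $e$ and $N_\beta\ge2$, the degree $2m_\beta$ is at most $e$ and divides $2e$.

For $e$ even, take $\Gamma=\Z/e$, a faithful character $\chi_1$, and the element $g_1$ of order two. Then $H=\ku[x]/(x^2)\#\ku\Gamma$, and its cohomology is a polynomial ring on one class of degree $e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:period}]
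Let $T$ be the direct sum of the simple $H$-modules. The module $\Ext^*_H(X,T)$ is finite over the algebra generated by the classes $z_\beta^{e/m_\beta}$, all of degree $2e$. A general linear combination $\zeta$ of these classes acts injectively in high degrees. The graded pieces have bounded dimension, so $\zeta$ acts bijectively in high degrees. Thus the cone of the map $\Omega^{2e}X\to X$ defined by $\zeta\ot X$ has finite projective dimension. Since $H$ is self-injective, this cone is projective, and so $\Omega^{2e}X\simeq X$.
\end{proof}

\end{document}
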